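\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremIntro}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MB}{\mathcal{B}}
\newcommand{\MC}{\mathcal{C}}
\newcommand{\MD}{\mathcal{D}}
\newcommand{\MO}{\mathcal{O}}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\Gr}{Gr}

\title{Combinatorial Mutations of Greedy Matching Field Polytopes:\\ a Short Route from Gelfand--Tsetlin to\\ Feigin--Fourier--Littelmann--Vinberg}
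\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Gelfand--Tsetlin and Feigin--Fourier--Littelmann--Vinberg polytopes of a Grassmannian are the order and chain polytopes of a product of two chains. Clarke, Higashitani and Mohammadi proved that combinatorial mutations lead from one to the other without leaving the class of coherent matching field polytopes. We give a short, self-contained proof of their theorem. We encode a matching field by a list of words, and give a condition on the words under which exchanging two adjacent letters is a mutation. The theorem then follows by sliding letters to the right, and the intermediate matching fields never have to be computed.
\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

We consider two polytopes whose lattice points index bases of the irreducible representations of $\mathfrak{sl}_n$: the Gelfand--Tsetlin (GT) polytope \cite{GT} and the Feigin--Fourier--Littelmann--Vinberg (FFLV) polytope \cite{FFL}. Ardila, Bliem and Salazar \cite{ABS} recognised them as marked versions of Stanley's order and chain polytopes \cite{Stanley}. For the Grassmannian $\Gr(k,n)$, they are the ordinary order and chain polytopes of the poset $[k]\times[n-k]$.

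\smallskip

A matching field, in the sense of Sturmfels and Zelevinsky \cite{SZ}, selects one term from each maximal minor of a generic $k\times n$ matrix. Its polytope is the convex hull of the selected exponent vectors. Matching fields are a source of toric degenerations of Grassmannians \cite{MS}, and the combinatorial mutations of Akhtar, Coates, Galkin and Kasprzyk \cite{ACGK} can certify that a given one produces such a degeneration \cite{CHM1,CMZ}. In this paper we give a simpler proof of the following result of Clarke, Higashitani and Mohammadi \cite{CHM}.

\begin{theoremIntro}[Theorem~\ref{thm:main}]
The GT-polytope of $\Gr(k,n)$ can be carried to the FFLV-polytope by combinatorial mutations in such a way that every polytope along the way is the polytope of a coherent matching field.
\end{theoremIntro}

The proof in \cite{CHM} defines a sequence of weight matrices recursively. It finds a recursion for the induced matching fields, and then lists their tuples by an induction with three cases \cite[Proposition~3.8 and Lemma~3.9]{CHM}. Each mutation is checked against this list, once in each direction \cite[Lemmas~3.13 and 3.14]{CHM}. We keep two ideas from that proof: the form of the tropical maps, and the exchange of tails of tuples that gives convexity (see also \cite[Lemma~3]{CHM1}). We remove the recursion, the list of tuples and the checks that depend on it.

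\smallskip

To do so, we let the rows $1,2,\dots,k$ choose their entries greedily, in this order. Coherence is then automatic. The weight matrices of \cite{CHM} are also of greedy type, but there the last row chooses first. With our order, the rows that have already reached their final form choose \emph{after} the row being modified, and so they drop out of the argument. What remains is a single lemma, Lemma~\ref{lem:swap}. Its hypothesis can be read off from the preferences of the rows, and it is the same for a mutation and for its inverse.

\smallskip

There are other closely related results. Higashitani \cite{Hig} connected the order and chain polytopes of any poset by mutations, without reference to matching fields. Makhlin \cite{Mak} (see also \cite{MM}) used pipe dreams and lexicographic monomial orders to identify the interpolating chain-order polytopes with polytopes of initial terms of minors. That identification depends on the polytope, so combining these two works inserts a change of coordinates at each step. We need neither of them, and each of our tropical maps sends one matching field polytope exactly onto the next. For $k=3$, Kowaki \cite{Kow} gave a criterion for a swap to be a mutation in terms of tropical line arrangements.

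\medskip

\noindent\textbf{Outline.} Section~\ref{sec:prelim} contains the definitions and identifies the GT-polytope with a matching field polytope. Section~\ref{sec:fflv} does the same for the FFLV-polytope. Both identifications are known, and we prove them for completeness. Greedy matching fields are defined in Section~\ref{sec:greedy}, and the theorem is proved in Section~\ref{sec:mutation}. The only outside result used in the proof is Stanley's description of the vertices of order and chain polytopes.

\section{Preliminaries}\label{sec:prelim}

Throughout, $1\le k<n$ are fixed, $[n]=\{1,\dots,n\}$, and $\langle\cdot,\cdot\rangle$ is the standard inner product. Our conventions agree with those of \cite{CHM}.

\subsection{Combinatorial mutations}

\begin{definition}
Let $w\in\ZZ^d$ be primitive and let $F\subseteq w^\perp$ be a lattice polytope. The associated \emph{tropical map} of $\RR^d$ is $\varphi_{w,F}(x)=x-\min\{\langle y,x\rangle : y\in F\}\,w$. When $P$ and $\varphi_{w,F}(P)$ are both lattice polytopes, the latter is a \emph{combinatorial mutation} of the former.
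\end{definition}

We only use segments $F=\conv\{0,f\}$, where $f\in\ZZ^d$ and $\langle f,w\rangle=0$. Then
\begin{equation}\label{eq:phi}
\varphi_{w,F}(x)=
\begin{cases}
x & \text{if } \langle f,x\rangle\ge 0,\\
x-\langle f,x\rangle\, w & \text{if } \langle f,x\rangle\le 0.
\end{cases}
\end{equation}
This map preserves the value of $\langle f,x\rangle$ and is linear on each of the two half-spaces.

\subsection{Matching field polytopes}

Let $e_{i,j}$ be the standard basis of $\RR^{k\times n}$. For a tuple $t=(t_1,\dots,t_k)\in[n]^k$, put $v_t=e_{1,t_1}+\dots+e_{k,t_k}$.

\begin{definition}
A \emph{matching field} for $\Gr(k,n)$ is a set $\Lambda$ of tuples consisting of exactly one ordering of each $k$-subset of $[n]$. Its \emph{polytope} is $P_\Lambda=\conv\{v_t : t\in\Lambda\}$. We call $\Lambda$ \emph{coherent} if there is a matrix $M\in\RR^{k\times n}$ such that every $t\in\Lambda$ has strictly smaller weight $\langle M,v_t\rangle$ than all other orderings of the same set.
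\end{definition}

The \emph{diagonal matching field} $\MD$ consists of the increasing tuples.

\subsection{The two poset polytopes}

Give $Q=[k]\times[n-k]$ the componentwise order. The \emph{GT-polytope} of $\Gr(k,n)$ is the order polytope $\MO(Q)\subseteq\RR^Q$, and the \emph{FFLV-polytope} is the chain polytope $\MC(Q)\subseteq\RR^Q$. By \cite[Corollary~1.3 and Theorem~2.2]{Stanley}, the vertices of $\MO(Q)$ are the characteristic vectors of the filters (upward closed subsets) of $Q$, and the vertices of $\MC(Q)$ are those of the antichains.

As in \cite{CHM}, these two polytopes are identified with unimodularly equivalent copies in $\RR^{k\times n}$. Here a \emph{unimodular equivalence} is an affine bijection from an affine subspace $A\subseteq\RR^{k\times n}$ to $\RR^Q$ that takes $A\cap\ZZ^{k\times n}$ onto $\ZZ^Q$.

\begin{proposition}[{cf.\ \cite[Theorem~2.15]{CHM}}]\label{prop:GT}
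The polytope $P_\MD$ is unimodularly equivalent to $\MO(Q)$.
\end{proposition}

\begin{proof}
The polytope $P_\MD$ lies in the space $A$ of matrices whose $i$-th row, for each $i$, has sum $1$ and is supported on the columns $i,\dots,i+n-k$. Define $\pi\colon A\to\RR^Q$ by the partial sums
\[
\pi(x)_{i,j}=\sum_{c\,>\,i+n-k-j}x_{i,c}.
\]
We recover $x$ from these and the row sums by taking differences, so $\pi$ is a unimodular equivalence. For $t\in\MD$, the point $\pi(v_t)$ is the characteristic vector of the set formed by the last $s_i=t_i-i$ elements of each row $i$ of $Q$. Both the tuples of $\MD$ and the filters of $Q$ are parametrised in this way by the integer sequences $0\le s_1\le\dots\le s_k\le n-k$.
\end{proof}

\section{From the GT-polytope to the FFLV-polytope}

In this section we describe the matching field at which our sequence ends, then the family through which it passes, and finally the mutations.

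\subsection{The FFLV matching field}\label{sec:fflv}

\begin{definition}
The \emph{FFLV matching field} $\MB$ orders a $k$-subset $I$ as follows. Each $i\in I\cap[k]$ goes to position $i$, and the other elements of $I$ fill the vacant positions in increasing order.
\end{definition}

Thus $t\in\MB$ if and only if $t_i\in\{i\}\cup\{k+1,\dots,n\}$ for all $i$ and the entries greater than $k$ increase. This is the matching field $\MB_{k,n}$ of \cite{CHM}.

\begin{proposition}[{cf.\ \cite[Theorem~3.5]{CHM}}]\label{prop:FFLV}
The polytope $P_\MB$ is unimodularly equivalent to $\MC(Q)$.
\end{proposition}

\begin{proof}
The polytope $P_\MB$ lies in the space $A$ of matrices whose $i$-th row, for each $i$, has sum $1$ and is supported on $\{i\}\cup\{k+1,\dots,n\}$. The map $\pi\colon A\to\RR^Q$ with $\pi(x)_{i,j}=x_{k+1-i,\,k+j}$ forgets only the entries $x_{i,i}$, which the row sums determine. So it is a unimodular equivalence. For $t\in\MB$, it sends $v_t$ to the characteristic vector of $\{(k+1-i,\,t_i-k) : t_i>k\}$. The sets so obtained are exactly those that can be listed with the first coordinate strictly decreasing and the second strictly increasing. These are the antichains of $Q$.
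\end{proof}

\subsection{Greedy matching fields}\label{sec:greedy}

A \emph{word} is a list of the letters $1,\dots,n$ in some order, each appearing once.

\begin{definition}
Let $\sigma=(\sigma_1,\dots,\sigma_k)$ be a sequence of words. The \emph{greedy matching field} $\Lambda(\sigma)$ orders a $k$-subset $I$ in $k$ steps. At step $i$, we take $t_i$ to be the leftmost letter of $\sigma_i$ that lies in $I\setminus\{t_1,\dots,t_{i-1}\}$.
\end{definition}

Write $a<_i b$ if $a$ is strictly to the left of $b$ in $\sigma_i$. For $t\in[n]^k$, the definition says that
\begin{equation}\label{eq:greedy}
t\in\Lambda(\sigma)\quad\Longleftrightarrow\quad t_i<_i t_j\ \text{ for all } i<j.
\end{equation}
For $p\in[k]$, we define the word
\[
u_p=(1,\dots,p,\ \ k+1,\dots,n,\ \ p+1,\dots,k).
\]

\begin{proposition}\label{prop:greedy}
Every greedy matching field is coherent. Moreover, $\Lambda(u_k,\dots,u_k)=\MD$ and $\Lambda(u_1,\dots,u_k)=\MB$.
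\end{proposition}

\begin{proof}
Let $d_{i,j}\in\{0,\dots,n-1\}$ be the number of letters to the left of $j$ in $\sigma_i$, and put $M_{i,j}=n^{k-i}d_{i,j}$. The weight of a tuple $t$ is the integer with base-$n$ digits $d_{1,t_1},\dots,d_{k,t_k}$. Among the orderings of a given set, it is therefore minimised by the greedy one and by no other.

The first equality holds because $u_k=(1,\dots,n)$. For the second, let $t\in\MB$ and $i<j$. The word $u_i$ contains the letters $i,k+1,\dots,n,j$ in this order, so $t_i$ is to the left of $t_j$ in $u_i$. Hence $\MB\subseteq\Lambda(u_1,\dots,u_k)$ by \eqref{eq:greedy}, and both sets have $\binom nk$ elements.
\end{proof}

\begin{example}\label{ex:35}
For $\Gr(3,5)$, the proof of Theorem~\ref{thm:main} passes from $\MD$ to $\MB$ through the following words. The last column is only an illustration, and the proof does not need it.
\begin{center}
\begin{tabular}{cccl}
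\toprule
$\sigma_1$ & $\sigma_2$ & $\sigma_3$ & Tuples that have changed\\
\midrule
$12345$ & $12345$ & $12345$ & \\
$12\underline{43}5$ & $12345$ & $12345$ & $345\to435$\\
$12435$ & $12\underline{43}5$ & $12345$ & $134\to143$,\quad $234\to243$\\
$124\underline{53}$ & $12435$ & $12345$ & none\\
$12453$ & $124\underline{53}$ & $12345$ & $135\to153$,\quad $235\to253$,\quad $435\to453$\\
$1\underline{42}53$ & $12453$ & $12345$ & $243\to423$,\quad $245\to425$\\
$14\underline{52}3$ & $12453$ & $12345$ & $253\to523$\\
\bottomrule
\end{tabular}
\end{center}
\end{example}

\subsection{Mutation equivalence of the GT and FFLV-polytopes}\label{sec:mutation}

\begin{theorem}\label{thm:main}
Let $N=\binom k2(n-k)$. There are coherent matching fields $\MD=\Lambda_0,\Lambda_1,\dots,\Lambda_N=\MB$ for $\Gr(k,n)$ such that $P_{\Lambda_i}$ is a combinatorial mutation of $P_{\Lambda_{i-1}}$ for each $i\in[N]$. In particular, the GT-polytope and the FFLV-polytope are joined by mutations through coherent matching field polytopes.
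\end{theorem}

Every step of the sequence is of the following kind.

\begin{definition}\label{def:swap}
Let $1\le r<k$, and let $\sigma'$ be obtained from $\sigma$ by exchanging two letters $p<_r q$ in the word $\sigma_r$. We call this swap \emph{admissible} if there is a decomposition $[n]=L\sqcup\{p,q\}\sqcup H$ into three \emph{blocks}, with $L$ and $H$ possibly empty, such that:
\begin{itemize}
\item[(A)] each of $\sigma_1,\dots,\sigma_r$ lists first $L$, then $\{p,q\}$, then $H$;
\item[(B)] $\sigma_{r+1}$ lists $H$ last.
\end{itemize}
The order inside a block may vary from word to word, and the words after $\sigma_{r+1}$ are arbitrary. We put
\[
w=e_{r,q}+e_{r+1,p}-e_{r,p}-e_{r+1,q}
\qquad\text{and}\qquad
f=\sum_{j\in H}e_{r+1,j}-\sum_{j\notin L}e_{r,j}.
\]
The vector $w$ is primitive and $\langle f,w\rangle=0$, so $\varphi=\varphi_{w,\conv\{0,f\}}$ is a tropical map.
\end{definition}

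\begin{lemma}\label{lem:swap}
For an admissible swap, $\varphi(P_{\Lambda(\sigma)})=P_{\Lambda(\sigma')}$.
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda(\sigma)$, $\Lambda'=\Lambda(\sigma')$ and $h(t)=\langle f,v_t\rangle\in\{-1,0,1\}$. Let $t\in\Lambda$. We have $h(t)=1$ exactly when $t_r\in L$ and $t_{r+1}\in H$. We have $h(t)=-1$ exactly when $t_r\notin L$ and $t_{r+1}\notin H$. Since $t_r<_r t_{r+1}$, the latter is equivalent by (A) to $\{t_r,t_{r+1}\}=\{p,q\}$.

\medskip\noindent\textbf{Claim 1.} \emph{If $t\in\Lambda$ and $t'\in\Lambda'$ order the same set $I$, then $\varphi(v_t)=v_{t'}$.}

\smallskip
Run the two greedy procedures on $I$ side by side. The first step at which they can differ is step $r$. They differ there if and only if the remaining letters include $p$ and $q$ and nothing from $L$. If this does not happen, then $t'=t$ and $\{t_r,t_{r+1}\}\ne\{p,q\}$, so $h(t)\ge0$ and $\varphi(v_t)=v_t$. If it does, then step $r$ takes $p$ for $\sigma$ and $q$ for $\sigma'$. By (B), step $r+1$ takes the other of these two letters, and from then on the procedures agree again. So $h(t)=-1$ and $v_{t'}=v_t+w=\varphi(v_t)$.

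\medskip\noindent\textbf{Claim 2.} \emph{Let $P_\Lambda^\pm=\conv\{v_t : t\in\Lambda,\ \pm h(t)\ge0\}$. Then $P_\Lambda=P_\Lambda^+\cup P_\Lambda^-$.}

\smallskip
Let $s,t\in\Lambda$ with $h(s)=1$ and $h(t)=-1$. Writing $L$ or $H$ for any letter of that block, and placing a bar after position $r$, we have
\[
s=(L,\dots,L,L\mid H,H,\dots,H),\qquad
t=(L,\dots,L,t_r\mid t_{r+1},H,\dots,H),\qquad \{t_r,t_{r+1}\}=\{p,q\}.
\]
Indeed, let $i<r$ and $j>r+1$. Then $s_i<_i s_r$ gives $s_i\in L$ by (A), and $s_{r+1}<_{r+1}s_j$ gives $s_j\in H$ by (B). Likewise $t_i<_i t_r$ and $t_r<_r t_j$ give $t_i\in L$ and $t_j\in H$ by (A), because $t_i,t_j\notin\{p,q\}$.

Exchanging the parts after the bar produces the tuples
\[
a=(s_1,\dots,s_r\mid t_{r+1},\dots,t_k)\qquad\text{and}\qquad b=(t_1,\dots,t_r\mid s_{r+1},\dots,s_k),
\]
with $h(a)=h(b)=0$ and $v_a+v_b=v_s+v_t$. Both satisfy \eqref{eq:greedy}. For two positions on the same side of the bar, the condition is inherited from $s$ or $t$. For $i\le r<j$ it follows from (A), since each entry before the bar lies in a strictly earlier block than each entry after it. Thus $a,b\in\Lambda$.

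Now write $x\in P_\Lambda$ as a convex combination of the points $v_t$, $t\in\Lambda$. By compactness, we may choose one in which the tuples with $h=0$ have the largest possible total coefficient. If tuples $s$ and $t$ as above both had coefficient at least $\varepsilon>0$, then replacing $\varepsilon(v_s+v_t)$ by $\varepsilon(v_a+v_b)$ would increase this total. Hence $x\in P_\Lambda^+$ or $x\in P_\Lambda^-$, which proves the claim.

\medskip
Conditions (A) and (B) also hold for $\sigma'$, and $f$ is symmetric in $p$ and $q$, so Claim~2 applies to $\Lambda'$ as well. By Claim~1 and \eqref{eq:phi}, we have $\varphi(P_\Lambda^\pm)=P_{\Lambda'}^\pm$. Taking the union gives $\varphi(P_\Lambda)=P_{\Lambda'}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:greedy} and Lemma~\ref{lem:swap}, it is enough to pass from $(u_k,\dots,u_k)$ to $(u_1,\dots,u_k)$ by $N$ admissible swaps. For $p=k,k-1,\dots,2$ in turn, we pass from
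\[
(u_p,\dots,u_p,\ u_p,u_{p+1},\dots,u_k)\qquad\text{to}\qquad(u_{p-1},\dots,u_{p-1},\ u_p,u_{p+1},\dots,u_k).
\]
This amounts to sliding the letter $p$ to the right, past $k+1,\dots,n$, in each of the first $p-1$ words. So, for $q=k+1,\dots,n$ in turn, we swap $p$ and $q$ in the words $\sigma_1,\dots,\sigma_{p-1}$, one word at a time. While we do this for a given $q$, each of these words reads
\[
\underbrace{1,\dots,p-1,\ k+1,\dots,q-1}_{L},\quad \{p,q\},\quad \underbrace{q+1,\dots,n,\ p+1,\dots,k}_{H},
\]
and the word $\sigma_p=u_p$ also ends with $H$. Hence every swap is admissible. The number of swaps is $\sum_{p=2}^k(p-1)(n-k)=N$. The last assertion follows from Propositions~\ref{prop:GT} and \ref{prop:FFLV}.
\end{proof}

\begin{remark}
The swaps above are admissible only because $u_{p-1}$ arises from $u_p$ by moving one letter to the right. So the same proof joins $P_\MD$ to $P_{\Lambda(\sigma)}$ whenever $\sigma_k=(1,\dots,n)$ and each $\sigma_{i-1}$ arises from $\sigma_i$ by moving any one letter any distance to the right. By \cite[Theorem~1]{CMZ}, a coherent matching field whose polytope is joined to the GT-polytope by mutations yields a toric degeneration of $\Gr(k,n)$. This applies to all such $\Lambda(\sigma)$, and to each $\Lambda_i$ in Theorem~\ref{thm:main}.
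\end{remark}

\end{document}
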